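\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fix}{\mathscr{F}}
\newcommand{\gi}{{(\mathrm{GI})}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Localization of the Renormalized Action in $AdS_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We extend the fixed point formula for the on-shell action of $D=5$ gauged supergravity from closed manifolds to asymptotically locally $AdS_5$ solutions, with any number of vector multiplets. An identity valid at finite radius shows that the localization boundary term, the Gibbons--Hawking term and the holographic counterterms add up to an explicit local functional of the sources. Subtracting it defines a supersymmetric scheme in which the action is exactly the fixed point integral of the anomaly form. This proves a conjecture of Benetti Genolini, Gaar, Gauntlett, Park and Sparks for the two-derivative $D=5$ theory. The scheme depends on a circle action at the boundary, and we show that this cannot be avoided. Applications include the supersymmetric Casimir energy with flavour sources and the action of $AdS_5$ black holes without a reference background.
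\end{abstract}

\maketitle

\section{Introduction}

The solutions that matter in holography are non-compact, and their action is defined only after boundary terms are added. Equivariant localization \cite{BGS} produces a further boundary integral, so a fixed point formula for the physical action requires control of the sum of all these terms. In $D=4$ gauged supergravity the sum is zero \cite{BGPIS,D4}. The problem is harder in $D=5$, where boundary supersymmetry is anomalous and covariant counterterms do not give a supersymmetric scheme \cite{BGCMS,Papadimitriou,An}.

For a supersymmetric solution on a \emph{closed} manifold $M$, Benetti Genolini, Gaar, Gauntlett, Park and Sparks \cite{Odd} showed that the action of $D=5$ or $D=11$ supergravity equals
\begin{align}\label{closed}
I_{\rm fp}\equiv\frac{1}{16\pi G}\int_{\Fix}\frac{\Psi}{e_K(N\Fix)}\,.
\end{align}
In this formula $\Psi$ is the equivariant anomaly form on a filling $W$ of $M$, and $\Fix\subset W$ is the zero set of the supersymmetric Killing vector $K$. They conjectured that \eqref{closed} remains exact for holographic solutions, with the boundary terms cancelling in a supersymmetric scheme.

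Here we prove this for two-derivative $D=5$ gauged supergravity with vector multiplets. Let $(X,\gamma)$ be the conformal boundary, with Hodge star $\star$, Schouten tensor $\sigma_{ab}=\frac12(R_{ab}-\frac16R\gamma_{ab})$ and Einstein tensor $\cG_{ab}$. We take $W$ to fill in, near infinity, the orbits of a circle action $\ell$ with angular form $\alpha$. Under the assumptions (i)--(iii) stated below, the action renormalized with the standard counterterms is
\begin{align}\label{main}
I_{\rm ren}=I_{\rm fp}+\frac{1}{16\pi G}\int_X\nu\wedge(\Theta+\Lambda)\,,
\qquad \nu\equiv\frac{\eta}{\dd_K\eta}\,.
\end{align}
Here $\dd_K=\dd-\iota_K$, and $\eta$ is any invariant one-form with $\eta(K)=1$ and $\eta(\ell)=0$. The two polyforms are
\begin{align}
\Theta&=\star(\cG\cdot q)-3\ii\, f\wedge q+2S\,q\,,\qquad
q=-\tfrac12\,\sigma\cdot K-\tfrac{\ii}{4}\star(f\wedge K^\flat)\,,\label{Theta}\\
\Lambda&=\tfrac{\ii}{6}C_{IJK}\,z^I\alpha\wedge\big(\Phi^J\wedge\Phi^K+\Phi^J\wedge\Phi_B^K+\Phi_B^J\wedge\Phi_B^K\big)\,,\qquad
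\Phi_B^I=\Phi^I-\dd_K(z^I\alpha)\,.\label{Lambda}
\end{align}
A dot denotes contraction, as in $(\sigma\cdot K)_a=\sigma_{ab}K^b$. The two-form $f$ is the boundary graviphoton field strength, $\Phi^I$ are the equivariant field strengths, and $z^I$ are the components of the gauge fields along $\ell$. The function $S$ is fixed by $\iota_K\star\dd K^\flat=2SK^\flat$.

The integrand in \eqref{main} is finite and local in the sources, and it contains no expectation values. It can therefore be subtracted as a counterterm:
\begin{align}\label{susy}
I_{\rm susy}\equiv I_{\rm ren}-\frac{1}{16\pi G}\int_X\nu\wedge(\Theta+\Lambda)=I_{\rm fp}\,.
\end{align}
We show that $I_{\rm susy}$ obeys the supersymmetric Ward identities.

The closest earlier results are the following. Supersymmetric finite counterterms were constructed in \cite{BGCMS} for minimal supergravity, with $X=S^1\times M_3$ and a global gauge potential. They were combined with localization for $AdS_5$ in \cite{D5}. For toric solutions, Colombo, Dimitrov, Martelli and Zaffaroni showed that boundary terms cancel against those of a reference background \cite{CDMZ1,CDMZ2}. Using asymptotic solutions with $\R\times SU(2)\times U(1)$ boundary symmetry, \cite{CDMZ2} also found that the total boundary term depends only on the leading data, and left the general cancellation open. Our derivation uses no ansatz for the boundary metric, no toric symmetry and no reference solution. It allows flavour gauge fields, scalar sources and bulk fluxes. The main new ingredient is the finite-radius identity \eqref{key}.

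\section{\texorpdfstring{$D=5$}{D=5} supergravity}

We use the Euclidean theory of \cite{D5,Odd}, in which all fields may be complex. The scalars $Y^I(\phi^i)$ obey $\cV(Y)\equiv\frac16C_{IJK}Y^IY^JY^K=1$. We write $Y_I=\frac23G_{IJ}Y^J$ and $g_{ij}=G_{IJ}\partial_iY^I\partial_jY^J$. The gauge-invariant Lagrangian and the anomaly form are
\begin{align}\label{lag}
\cL^\gi=-\big(R-|\partial\phi|^2-V\big)\vol_5+G_{IJ}F^I\wedge*F^J\,,\qquad
P=\tfrac{\ii}{6}C_{IJK}F^I\wedge F^J\wedge F^K\,,
\end{align}
where $V=|\partial\cW|^2-\frac43\cW^2$ and $\cW=\zeta_IY^I$.

We place the supersymmetric vacuum at $\phi=0$ and give it unit radius, so that $\zeta_I=3Y_I$ there. The relations $Y_I\partial_iY^I=0$ and $\partial_iY_I=-\frac23G_{IJ}\partial_iY^J$ give $Y_I\partial_i\partial_jY^I=\frac23g_{ij}$. Hence
\begin{align}\label{Wexp}
\cW=3+g_{ij}\phi^i\phi^j+O(\phi^3)\,.
\end{align}

A supersymmetric solution has Killing spinors $\chi,\tilde\chi$, with bilinears
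\begin{align}
S=\overline{\tilde\chi}\chi\,,\qquad K_m=\overline{\tilde\chi}\Gamma_m\chi\,,\qquad u_{mn}=\overline{\tilde\chi}\Gamma_{mn}\chi\,.
\end{align}
Setting $T\equiv Y_IF^I$, they satisfy
\begin{align}\label{bil}
K^2=S^2\,,\qquad \iota_K*u=-Su\,,\qquad
\dd K^\flat=\tfrac23\cW u+2\ii ST+\ii*(T\wedge K^\flat)\,,
\end{align}
as recalled in the Supplementary Material (SM). The polyforms of \cite{Odd} are $\Phi^I=F^I+\ii SY^I$ and $\Phi^\gi=\cL^\gi+\Phi_3+\Phi_1$, where
\begin{align}\label{Phi}
\Phi_3=-\tfrac23\cW*u-\ii T\wedge K^\flat+\ii S*T=-*\dd K^\flat+3\ii S*T\,,\qquad \Phi_1=SK^\flat\,.
\end{align}
The second form of $\Phi_3$ follows from \eqref{bil}. We take from \cite{D5,Odd} the on-shell identities
\begin{align}\label{relative}
\dd_K\Phi^I=0\,,\qquad \dd_K\Phi^\gi=-\Psi\,,\qquad \Psi\equiv\tfrac{\ii}{6}C_{IJK}\Phi^I\wedge\Phi^J\wedge\Phi^K\,.
\end{align}

\subsection{Boundary conditions and fillings}

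We make three assumptions.

(i) The solution is smooth, and $M$ is compact apart from an end $[r_0,\infty)\times X$ with $X$ closed. On the end, $\dd s^2=\dd r^2+h$ and $F^I=\dd r\wedge E^I+f^I$, with the usual Fefferman--Graham expansions \cite{dHSS,BFS,CP}
\begin{align}\label{FG}
h=\ex^{2r}\gamma-\sigma+O(\varepsilon)\,,\quad
f^I=f^I|_X+O(\varepsilon)\,,\quad E^I=O(\varepsilon)\,,\quad
\phi^i=\ex^{-2r}\big(rJ^i+\varphi^i+O(\varepsilon)\big)\,.
\end{align}
Here $O(\varepsilon)$ means $\ex^{-2r}$ times a power of $r$, and the expansions may be differentiated. The $J^i$ are scalar sources and the $\varphi^i$ are expectation values.

(ii) A compact torus acts on $M$, preserving the bosonic fields and $r$. The vector $K$ lies in its complexified Lie algebra and has no zeros on $M$ or $X$.

(iii) A circle subgroup with generator $\ell$ acts freely on $X$, with $\gamma(\ell,\ell)\neq0$, and $\iota_\ell F^I=-\dd z^I$ on the end. The torus action and the closed polyforms $\Phi^I$ extend to a six-manifold $W$ with boundary $M$. Outside a compact set this extension is the disc filling of \cite{Odd},
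\begin{align}\label{disc}
\Phi^I_W=\Phi_B^I+\dd_K(\rho^2z^I\alpha)\,,
\end{align}
where $\rho\in[0,1]$ is the radius on the disc and $\alpha=\ell^\flat/\gamma(\ell,\ell)$.

Assumptions (ii) and (iii) are those of \cite{Odd}, carried to the boundary. Note that $\ell$ may have zeros in the interior of $M$. If it acts freely everywhere and $z^I$ is global, $W$ can be the whole disc bundle.

Let $M_r$ and $W_r$ be the regions inside radius $r$, and let $\Sigma_r=\partial M_r$. Its extrinsic curvature is $k_{ab}=\frac12\partial_rh_{ab}$, with trace $k$. The renormalized action is
\begin{align}
16\pi G\,I_{\rm ren}&=\lim_{r\to\infty}\Big[\int_{M_r}\cL^\gi+\int_{W_r}P+\int_{\Sigma_r}\cL_\partial\Big]\,,\label{Iren}\\
\cL_\partial&=\Big[-2k+2\cW+\tfrac12R_h-\frac{\cW-3}{r}+r\cA_0\Big]\vol_h\,.\label{ct}
\end{align}
These are the Gibbons--Hawking term and the standard counterterms \cite{dHSS,BFS,CP}. The last one involves
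\begin{align}
\cA_0=\sigma_{ab}\sigma^{ab}-(\sigma^a{}_a)^2-\langle f,f\rangle\,,\qquad
\langle f,f\rangle\equiv\tfrac12G_{IJ}f^I_{ab}f^{J\,ab}\,,
\end{align}
evaluated with $h$ in \eqref{ct}, and with $\gamma$ when integrated over $X$. When the gauge potentials are global on $W$, the term $\int_{W_r}P$ differs from the conventional Chern--Simons integral by the local term \eqref{CSconv}.

\subsection{An identity at finite radius}

In this subsection $\dd$, $D_a$ and $\star$ refer to $(\Sigma_r,h)$, and $\vol_5=\dd r\wedge\vol_h$. We decompose
\begin{align}\label{decomp}
T=\dd r\wedge E+f\,,\qquad u=\dd r\wedge(K^\flat-2q)+\lambda\,,\qquad
k_{ab}=\tfrac13\cW h_{ab}+\Pi_{ab}\,,
\end{align}
which defines the one-form $q$, the two-form $\lambda$ and the tensor $\Pi_{ab}$, with trace $\Pi$. We will see that $q$ tends to the one-form in \eqref{Theta}.

Since $K$ is tangent to $\Sigma_r$ and independent of $r$, we have $\partial_rK^\flat=2k\cdot K$. The radial components of the last two equations in \eqref{bil} are then
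\begin{align}
\iota_K\star\lambda&=S(K^\flat-2q)\,,\label{R1}\\
2\cW q&=-3\,\Pi\cdot K+3\ii SE-\tfrac{3\ii}{2}\star(f\wedge K^\flat)\,.\label{R2}
\end{align}
A third relation comes from the tangential divergence of $u$. Writing $p=K^\flat-2q$ and $(D\cdot\lambda)_b=D^a\lambda_{ab}$, we show in the SM that
\begin{align}\label{R3}
D\cdot\lambda-2\cW q+\Pi\,p-\Pi\cdot p=\tfrac{3\ii}{2}\star(f\wedge p)\,.
\end{align}
Here $\Pi\,p$ is multiplication by the trace. Substituting \eqref{R2} for $2\cW q$ in \eqref{R3}, the terms in $f\wedge K^\flat$ cancel and leave
\begin{align}\label{R4}
-2\,\Pi\cdot K+3\ii SE=\Pi K^\flat+D\cdot\lambda+2(\Pi\cdot q-\Pi\,q)+3\ii\star(f\wedge q)\,.
\end{align}

The left side of \eqref{R4} contains the holographic stress tensor and currents, and it is the combination that appears in the action. Indeed, by \eqref{Phi} the pull-back of $\Phi_3$ is $\star(-2k\cdot K+3\ii SE)$. With $\cL_0\equiv2(\cW-k)\vol_h$ this gives
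\begin{align}
\Phi_3|_{\Sigma_r}-\iota_K\cL_0=\star\big(2\Pi K^\flat-2\,\Pi\cdot K+3\ii SE\big)\,.
\end{align}
We insert \eqref{R4}, and use $\star(D\cdot\lambda)=-\dd\star\lambda$ and $\star^2=-1$ on three-forms. In degree one, \eqref{R1} gives $\Phi_1-\iota_K\star\lambda=2Sq$. Together these yield the exact identity
\begin{align}\label{key}
\Phi^\gi|_{\Sigma_r}+\dd_K(\cL_0+\star\lambda)=3\Pi\star K^\flat+\Theta_r\,,\qquad
\Theta_r\equiv2\star(\Pi\cdot q-\Pi\,q)-3\ii f\wedge q+2Sq\,.
\end{align}
No asymptotic expansion has been used. On the right, $\Theta_r$ will be needed only at leading order, while the trace $\Pi$ is fixed by the Hamiltonian constraint.

\subsection{Removing the cutoff}

Choose an invariant one-form $\eta$ on $M$ with $\eta(K)=1$, pulled back from $X$ on the end. Such a form exists by (ii). Then $\nu=-\eta\wedge(1+\dd\eta+\dd\eta\wedge\dd\eta)$ obeys $\dd_K\nu=1$, so every invariant polyform $\Omega$ satisfies
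\begin{align}\label{homotopy}
\Omega=\dd_K(\nu\wedge\Omega)+\nu\wedge\dd_K\Omega\,.
\end{align}
Apply this to $\Phi^\gi$ on $M_r$ and to $\cL_0+\star\lambda$ on $\Sigma_r$. The four-form part of $\nu\wedge\star K^\flat$ is $-\vol_h$. Stokes' theorem, \eqref{relative} and \eqref{key} therefore give
\begin{align}\label{Ir}
\cI(r)&\equiv\int_{M_r}\cL^\gi+\int_{\Sigma_r}\big(\cL_0+\tfrac12R_h\vol_h\big)\nn\\
&=-\int_{M_r}\nu\wedge\Psi+\int_{\Sigma_r}\nu\wedge\Theta_r-\int_{\Sigma_r}\big(3\Pi-\tfrac12R_h\big)\vol_h\,.
\end{align}
We take the limit of each term in turn.

The radial component of $\dd_K\Phi^I=0$ reads $\ii\,\partial_r(SY^I)=-E^I(K)=O(\varepsilon)$, so $S$ has a limit on $X$. The first integral in \eqref{Ir} converges, because on the end its integrand contains a factor of $E^I$. Boundedness of $K^2=S^2$ shows that $\gamma(K,K)=0$.

Next, \eqref{Wexp} and \eqref{FG} give $\Pi_{ab}=\sigma_{ab}+O(\varepsilon)$. Equation \eqref{R2} then shows that $q$ tends to the one-form in \eqref{Theta}. Since $\cG_{ab}=2(\sigma_{ab}-\sigma^c{}_c\gamma_{ab})$, it follows that $\Theta_r\to\Theta$. The tangential part of \eqref{bil} gives $\ex^{-2r}\lambda\to\frac12\dd K^\flat$, with the index now lowered by $\gamma$. Thus \eqref{R1} becomes $\iota_K\star\dd K^\flat=2SK^\flat$ on $X$, so $S$ is also local in the boundary data.

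For the last term we use the $rr$ Einstein equation. In the variables \eqref{decomp} it is
\begin{align}\label{Ham}
2\cW\Pi=R_h+\Pi_{ab}\Pi^{ab}-\Pi^2+|\partial_r\phi|^2-|\partial\cW|^2-|D\phi|^2+G_{IJ}E^I\cdot E^J-\langle f,f\rangle\,.
\end{align}
From \eqref{Wexp} and \eqref{FG} we have $\partial_r\phi^i+\partial^i\cW=\ex^{-2r}(J^i+O(\varepsilon))$. Hence
\begin{align}
3\Pi-\tfrac12R_h=\ex^{-4r}\big[\tfrac12\cA-2rJ^2-2J\cdot\varphi+O(\varepsilon)\big]\,,\qquad \cA\equiv\cA_0+J^2\,,
\end{align}
and \eqref{Ir} becomes
\begin{align}\label{Iasym}
\cI(r)=-\int_M\nu\wedge\Psi+\int_X\nu\wedge\Theta+\int_X\big(2rJ^2+2J\cdot\varphi-\tfrac12\cA\big)\vol_\gamma+O(\varepsilon)\,.
\end{align}

The last two counterterms in \eqref{ct} add $\int_X(-rJ^2-2J\cdot\varphi+r\cA_0)\vol_\gamma+O(1/r)$. This cancels the one remaining expectation value, and the last integral in \eqref{Iasym} is replaced by $(r-\frac12)\int_X\cA\,\vol_\gamma$.

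This integral is zero. A direct computation in the SM, which does not use the Killing spinors, gives
\begin{align}\label{rate}
\lim_{r\to\infty}\frac{\dd\cI}{\dd r}=\int_X(J^2-\cA_0)\vol_\gamma\,.
\end{align}
Comparing with the term linear in $r$ in \eqref{Iasym}, we find $\int_X\cA\,\vol_\gamma=0$. This is the vanishing of the integrated Weyl anomaly, known for rigid backgrounds without flavour sources from \cite{CM13}. We conclude that
\begin{align}\label{GIpart}
\lim_{r\to\infty}\Big[\int_{M_r}\cL^\gi+\int_{\Sigma_r}\cL_\partial\Big]=-\int_M\nu\wedge\Psi+\int_X\nu\wedge\Theta\,.
\end{align}
Only (i) and (ii) were used, so \eqref{GIpart} holds even when no filling is available.

Applying $\dd_K$ to \eqref{key} and taking the limit also gives $\dd_K\Theta=-\Psi|_X$. Thus $\Theta$ is a local trivialization of the anomaly form at the boundary. We regard it as the bosonic counterpart of the anomalous term in the supersymmetry algebra found in \cite{Papadimitriou,An}.

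\subsection{Localization}

It remains to add the Chern--Simons term. On $X$ the vector $K$ is non-zero and null while $\ell$ is not null, so the two are nowhere parallel. Hence $\Fix$ is compact, and we may choose $\eta(\ell)=0$ on the end.

The boundary of $W_r$ consists of $M_r$ and the disc bundle $N_r$ over $\Sigma_r/U(1)_\ell$. The Berline--Vergne--Atiyah--Bott formula \cite{BV,AB}, with the boundary term implied by \eqref{homotopy}, is
\begin{align}\label{BVAB}
\int_{W_r}P=\int_\Fix\frac{\Psi}{e_K(N\Fix)}+\int_{M_r}\nu\wedge\Psi+\int_{N_r}\nu\wedge\Psi\,.
\end{align}
An isolated fixed point with weights $b_1,b_2,b_3$ contributes $(2\pi)^3\Psi_0/(b_1b_2b_3)$, where $\Psi_0$ is the zero-form part of $\Psi$. In the SM we show that
\begin{align}\label{Nterm}
\int_{N_r}\nu\wedge\Psi=\int_{\Sigma_r}\nu\wedge\Lambda\,.
\end{align}
The right side converges, since $\Phi^I$ and $z^I$ have limits on $X$. Adding \eqref{BVAB} to \eqref{GIpart}, the integrals over $M$ cancel and we obtain \eqref{main}.

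The other terms in \eqref{main} do not involve $\eta$, so the boundary integral does not depend on it. For real $\gamma$ a local choice is $\eta=\bar K_\perp^\flat/\gamma(\bar K_\perp,K_\perp)$, where $K_\perp=K-\alpha(K)\ell$.

\section{The supersymmetric scheme}

Supersymmetry requires the partition function to be independent of the Hermitian metric on $X$ and holomorphic in a finite set of moduli \cite{CDFK}. These Ward identities are the criterion for a supersymmetric scheme used in \cite{BGCMS}, and they follow from \eqref{susy}.

Take the gauge fields on $W$ to be invariant connections on equivariant bundles. Each $\Phi^I_W$ is $\dd_K$-closed and has the same two-form part as the equivariant curvature, so the two differ by a constant $c^I$. In a global invariant gauge on $X$, on which the torus acts trivially,
\begin{align}\label{cI}
c^I=\ii SY^I+\iota_KA^I\,,\qquad \cL_K\chi=\tfrac{\ii}{2}\zeta_Ic^I\chi\,.
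\end{align}
The second relation follows from the Killing spinor equation \cite{D5}. The integral \eqref{closed} depends only on the equivariant classes of the $\Phi_W^I$. For fixed topological data, $I_{\rm susy}$ is therefore a cubic polynomial in $c^I$ with coefficients rational in $K$. Any deformation of $\gamma$, the gauge fields or $J^i$ through solutions that keeps $K$ and $c^I$ fixed leaves it unchanged.

Equation \eqref{main} also justifies the gluing prescription of \cite{D5,Odd,CT}. For two solutions with the same boundary data the boundary integrals agree. The fixed point formula on the glued closed manifold then equals the difference of the two renormalized actions. Such an argument cannot give either action separately, whereas \eqref{main} does.

\subsection{Example: Casimir energy and black holes}

Let $X=S^1\times S^3$ carry any supersymmetric background with $U(1)^3$ symmetry. The angles $\theta_0,\theta_1,\theta_2$ have period $2\pi$, and the orientation is $\dd\theta_0\wedge\vol_{S^3}$ with $S^3\subset\mathbb{C}^2$. We choose $\ell=\partial_0$ and a boundary gauge in which $\chi$ has charges $(0,-\frac12,-\frac12)$. For $K=K_0\partial_0+K_1\partial_1+K_2\partial_2$, with all $K_j\neq0$, define
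\begin{align}
\omega_i=2\pi\ii\,\frac{K_i}{K_0}\,,\qquad \Delta^I=-2\pi\ii\,\frac{c^I}{K_0}\,.
\end{align}
Then \eqref{cI} gives $\zeta_I\Delta^I=\omega_1+\omega_2$.

For $M=S^1\times\R^4$ we take $W=D^2\times\mathbb{C}^2$, whose induced orientation is opposite to the complex one. There is one fixed point, at which $\Phi_W^I=c^I$. It contributes $-\ii(2\pi)^3\cV(c)/(K_0K_1K_2)$ to $16\pi G\,I_{\rm fp}$, so
\begin{align}\label{Casimir}
I_{\rm susy}=\frac{\pi}{4G}\,\frac{\cV(\Delta)}{\omega_1\omega_2}\,.
\end{align}
This is the large $N$ supersymmetric Casimir term $\beta E_{\rm susy}$, including its flavour dependence \cite{ACDKLM,BBK}. In minimal supergravity it agrees with the action of \cite{BGCMS}.

The same example shows that the scheme has to depend on $\ell$. For integers $m_1,m_2$, the vector $\ell=\partial_0+m_1\partial_1+m_2\partial_2$ also acts freely. Its disc filling has weights $K_0$ and $K_i-m_iK_0$, which replaces $\omega_i$ by $\omega_i-2\pi\ii m_i$ in \eqref{Casimir} at fixed $\Delta^I$. A single solution thus has infinitely many fixed point sums, and generically they do not agree modulo $2\pi\ii\mathbb{Z}$. No $\ell$-independent boundary terms can make \eqref{closed} exact for all of these fillings. This accounts for the observation in \cite{D5} that boundary contributions survive for some choices of $\ell$.

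Now consider a black hole, $M=\R^2\times S^3$, in which $\partial_0$ vanishes at the horizon. Since (iii) constrains $\ell$ only near infinity, we can keep the scheme $\ell=\partial_0$. Here $M_r\cup N_r=S^2\times S^3$, which we fill by $S^2\times B^4$. There are two fixed points, one over each pole of $S^2$.

The pole on the side of $N_r$ contributes \eqref{Casimir}. At the other pole the regular gauge is $A^I+n^I\dd\theta_0$, for a large gauge transformation $n^I$. There $\Phi_W^I=c^I+n^IK_0$, and the weight along $S^2$ has the opposite sign. In this gauge $\chi$ has charge $\frac12\zeta_In^I$ under $\partial_0$, and smoothness at the horizon requires $\zeta_In^I=\pm1$. With $\tilde\Delta^I=\Delta^I-2\pi\ii n^I$ we find
\begin{align}\label{BH}
I_{\rm susy}=\frac{\pi}{4G}\,\frac{\cV(\Delta)-\cV(\tilde\Delta)}{\omega_1\omega_2}\,,\qquad
\zeta_I\tilde\Delta^I=\omega_1+\omega_2\mp2\pi\ii\,.
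\end{align}
The second term is the known entropy function \cite{HHZ,CCMM}, which is the part that background subtraction computes. The first is the Casimir term. The black hole saddle thus reproduces both factors in the field theory relation $Z=\ex^{-\beta E_{\rm susy}}\times(\text{index})$, for any boundary squashing in this class.

\subsection{Example: the squashed soliton}

The solution of Cassani and Martelli \cite{CM14} tests every term of \eqref{Theta} and \eqref{Lambda}. It has topology $S^1\times\R^4$ and solves minimal supergravity, where $C_{111}=6$ and $\zeta_1=3$. The boundary has an orthonormal frame $e^0,\dots,e^3$ with orientation $e^{0123}$ and
\begin{align}
e^0=\frac{\dd\tau}{v}\,,\qquad \dd e^1=\frac2v\,e^{23}\,,\qquad \dd e^2=\frac2v\,e^{31}\,,\qquad \dd e^3=2v\,e^{12}\,.
\end{align}
Here $\tau\sim\tau+\beta$, so $\mathrm{Vol}(X)=2\pi^2\beta$. In the gauge where $\chi$ is independent of $\tau$,
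\begin{align}
K^\flat=e^3+\ii e^0\,,\qquad A=-\frac{\ii v}{3}\,e^0+\frac{2(v^2-1)}{3v}\,e^3\,,\qquad f=\frac43(v^2-1)\,e^{12}\,.
\end{align}
The curvature components we need are $\sigma_{00}=\frac16(v^2-4)$, $\sigma_{33}=\frac16(7v^2-4)$ and $\cG_{33}=3v^2-4$. They give
\begin{align}
S=\ii v\,,\qquad q=-\frac{v^2}{4}(e^3-\ii e^0)\,,\qquad c=-\frac{2}{3v}\,,\qquad \omega_1=\omega_2=\frac{\beta}{v^2}\,.
\end{align}
Taking $\eta=e^3$, we obtain
\begin{align}
\int_X\nu\wedge\Theta=\Big(\frac34v^4-2v^2\Big)\mathrm{Vol}(X)\,,\qquad
\int_X\nu\wedge\Lambda=\Big(\frac{20}{9}v^2-\frac{22}{27}v^4\Big)\mathrm{Vol}(X)\,.
\end{align}
Passing to the conventional Chern--Simons term with \eqref{CSconv} adds $\frac{16}{27}(v^2-1)^2\,\mathrm{Vol}(X)$. Together with \eqref{Casimir}, the action in the standard scheme is
\begin{align}
I=\frac{\pi\beta}{G}\Big(\frac{2}{27v^2}+\frac{2}{27}-\frac{13}{108}v^2+\frac{19}{288}v^4\Big)\,.
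\end{align}
This is the result of \cite{CM14}, obtained here without the bulk solution. The first term is $I_{\rm fp}$ and the rest is the local boundary functional. At $v=1$ the total is $3\pi\beta/(32G)$, the usual value for global $AdS_5$.

\section{Discussion}

We have computed the renormalized action of supersymmetric asymptotically locally $AdS_5$ solutions satisfying (i)--(iii). It is the fixed point integral of \cite{Odd} plus the local term in \eqref{main}, and removing that term gives a scheme that obeys the Ward identities. The counterterm depends on $\ell$ and on the branch of the holonomies $z^I$, so it is not invariant under all diffeomorphisms and gauge transformations. A loss of this kind is expected from the gravity analysis of \cite{BGCMS} and the field theory analysis of \cite{CDK}.

Some restrictions remain. As in \cite{Odd}, we assumed that the filling exists, and changing its interior shifts the Chern--Simons term by the integral of $P$ over a closed six-manifold. We worked with bosonic solutions and did not construct the fermionic completion of the counterterm. We have not proved the conjecture for $D=11$, or with hypermultiplets or higher derivatives. The identity \eqref{key} used only the gravitino equation and Fierz identities, so it would be natural to look for its analogue in those theories.

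\section{Supplementary material}

\section{Bilinear identities}

We take $\Gamma_{12345}=1$ and write $\psi=\overline{\tilde\chi}$. With $\hat\nabla$ including the R-symmetry connection $\frac12\zeta_IA^I$, the gravitino equations of \cite{D5} are
\begin{align}
\hat\nabla_m\chi&=-\Big[\tfrac16\cW\Gamma_m+\tfrac{\ii}{8}T^{st}\Gamma_{mst}-\tfrac{\ii}{2}T_{ms}\Gamma^s\Big]\chi\,,\nn\\
\hat\nabla_m\psi&=\psi\Big[\tfrac16\cW\Gamma_m+\tfrac{\ii}{8}T^{st}\Gamma_{mst}+\tfrac{\ii}{2}T_{ms}\Gamma^s\Big]\,.
\end{align}
For any product $\Gamma$ of gamma matrices they imply
\begin{align}\label{master}
\nabla_m(\psi\Gamma\chi)=\psi\Big(\tfrac16\cW[\Gamma_m,\Gamma]+\tfrac{\ii}{8}T^{st}[\Gamma_{mst},\Gamma]+\tfrac{\ii}{2}T_{ms}\{\Gamma^s,\Gamma\}\Big)\chi\,.
\end{align}
The resulting five-dimensional relations are standard \cite{GG,GR,D5}. We record them to fix signs.

For $\Gamma=\Gamma_n$, using $[\Gamma_{mst},\Gamma_n]=2\epsilon_{mnstl}\Gamma^l$, we get the last equation in \eqref{bil}. The first two equations there are Fierz identities. Where $S\neq0$ they follow from $K^m\Gamma_m\chi=S\chi$ and $\psi K^m\Gamma_m=S\psi$, which make $u$ anti-self-dual transverse to $K$. Being polynomial in the spinors, they then hold everywhere.

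For $\Gamma=\Gamma_{nl}$, put $y_{mnl}=\psi\Gamma_{mnl}\chi=-(*u)_{mnl}$. Then \eqref{master} gives
\begin{align}\label{nablau}
\nabla_mu_{nl}={}&\tfrac13\cW(g_{mn}K_l-g_{ml}K_n)+\tfrac{\ii}{4}T^{st}(g_{mn}y_{lst}-g_{ml}y_{nst})\nn\\
&+\tfrac{\ii}{2}(T_n{}^sy_{mls}-T_l{}^sy_{mns})+\ii T_m{}^sy_{snl}\,.
\end{align}

To decompose these equations we use $\Omega\wedge*\Omega=|\Omega|^2\vol_5$. For tangential forms $a_j$ of degree $j$,
\begin{align}
*(\dd r\wedge a_1+a_2)=\star a_1+\dd r\wedge\star a_2\,,\qquad
*(\dd r\wedge a_2+a_3)=\star a_2-\dd r\wedge\star a_3\,.
\end{align}
Applied to \eqref{bil}, these give \eqref{R1} and \eqref{R2}.

Now contract \eqref{nablau} with $h^{mn}$ and take $l=b$ tangential. With $u=\dd r\wedge p+\lambda$, the left side is $D^a\lambda_{ab}+kp_b-k_b{}^ap_a$. The right side is
\begin{align}
\cW K_b+\tfrac{3\ii}{4}T^{st}y_{bst}+\tfrac{3\ii}{2}T^{as}y_{abs}\,,
\end{align}
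where $a$ runs over tangential directions. The two contractions are
\begin{align}
T^{st}y_{bst}=f^{cd}y_{bcd}+2E^cy_{brc}\,,\qquad T^{as}y_{abs}=-f^{cd}y_{bcd}-E^cy_{brc}\,,
\end{align}
so the electric field cancels. The tangential part of $y$ is $-\star p$, which gives $f^{cd}y_{bcd}=-2\,[\star(f\wedge p)]_b$. Therefore
\begin{align}
D\cdot\lambda+kp-k\cdot p=\cW K^\flat+\tfrac{3\ii}{2}\star(f\wedge p)\,.
\end{align}
Since $kp-k\cdot p=\cW p+\Pi\,p-\Pi\cdot p$, this is \eqref{R3}.

\section{The logarithmic divergence}

We derive \eqref{rate} by differentiating the first line of \eqref{Ir}. The inputs are \eqref{lag} and
\begin{align}
R=R_h-k^2-k_{ab}k^{ab}-2\partial_rk\,,\qquad \partial_r\vol_h=k\,\vol_h\,,\qquad
\frac{\dd}{\dd r}\int_{\Sigma_r}\tfrac12R_h\vol_h=-\int_{\Sigma_r}\cG_h^{ab}k_{ab}\vol_h\,.
\end{align}
The terms in $\partial_rk$ cancel. Substituting $k_{ab}=\frac13\cW h_{ab}+\Pi_{ab}$, so do the terms in $\cW^2$ and $\cW\Pi$. What remains is
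\begin{align}
\frac{\dd\cI}{\dd r}=\int_{\Sigma_r}\Big[&\big(\tfrac13\cW-1\big)R_h+\Pi_{ab}\Pi^{ab}-\Pi^2-\cG_h^{ab}\Pi_{ab}\nn\\
&+|\partial_r\phi+\partial\cW|^2+|D\phi|^2+G_{IJ}E^I\cdot E^J+\langle f,f\rangle\Big]\vol_h\,.
\end{align}
The first term and the terms in $D\phi$ and $E^I$ contribute $O(\varepsilon)$. In the others we may put $\Pi_{ab}\to\sigma_{ab}$ and use $\cG^{ab}\sigma_{ab}=2[\sigma_{ab}\sigma^{ab}-(\sigma^a{}_a)^2]$. The limit is $\int_X(J^2-\cA_0)\vol_\gamma$, as claimed.

\section{The disc filling at infinity}

On $N_r$ put $a^I=\rho^2z^I\alpha$, so that \eqref{disc} reads $\Phi_W^I=\Phi_B^I+\dd_Ka^I$. Let $\Psi_B$ be $\Psi$ evaluated on $\Phi_B^I$. Factorizing the difference of cubes gives
\begin{align}
\Psi-\Psi_B=\dd_K\Lambda_\rho\,,\qquad
\Lambda_\rho=\tfrac{\ii}{6}C_{IJK}\,a^I\wedge\big(\Phi_W^J\wedge\Phi_W^K+\Phi_W^J\wedge\Phi_B^K+\Phi_B^J\wedge\Phi_B^K\big)\,.
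\end{align}
At $\rho=1$ this is the polyform \eqref{Lambda}.

Because $\eta(\ell)=0$, both $\nu$ and $\Psi_B$ are pulled back from the three-manifold $\Sigma_r/U(1)_\ell$. Hence $\nu\wedge\Psi_B$ has no five-form part. Neither does $\Lambda_\rho$: the differential $\dd\rho$ occurs in $\Phi_W^I$ only as $\dd\rho\wedge\alpha$, and $a^I$ already contains $\alpha$. Using \eqref{homotopy} and $\partial N_r=-\Sigma_r$, we find
\begin{align}
\int_{N_r}\nu\wedge\Psi=\int_{N_r}\big[\Lambda_\rho-\dd_K(\nu\wedge\Lambda_\rho)\big]=\int_{\Sigma_r}\nu\wedge\Lambda\,,
\end{align}
which is \eqref{Nterm}.

Finally, suppose that the potentials are global one-forms on $W$, equal to $\check A^I+a^I$ on the end, where $\check A^I=A^I-z^I\alpha$. Write $\check F^I=\dd\check A^I$. Suppressing the contraction with $C_{IJK}$ and the wedge products,
\begin{align}
(\check A+a)(\check F+\dd a)^2=\check A\check F^2+a\big(3\check F^2+3\check F\dd a+(\dd a)^2\big)-\dd\big[\check A\,a\,(2\check F+\dd a)\big]\,.
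\end{align}
The first two terms vanish on $N_r$, for the reasons just given. Stokes' theorem on $W_r$ then gives
\begin{align}\label{CSconv}
\tfrac{\ii}{6}C_{IJK}\int_{M_r}A^I\wedge F^J\wedge F^K=\int_{W_r}P-\tfrac{\ii}{6}C_{IJK}\int_{\Sigma_r}\check A^I\wedge z^J\alpha\wedge(\check F^K+F^K)\,.
\end{align}

\end{document}
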